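# Homogeneous twistor spaces and flag manifolds: a proof by one trace identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butruille proved that the integrable homogeneous twistor spaces over a normal homogeneous space $G/H$ of equal rank are complex flag manifolds $G^{\mathbb C}/P$. We give a short, self-contained proof. It consists of one lemma on block triangular matrices, applied first to $H$ and then to $G$. We also show that the accompanying criterion for a twistor space to be *almost* complex is false as printed, and we prove a corrected criterion.

## 1. Statements and background

Let $G$ be a compact connected semisimple Lie group and $H$ a closed subgroup of the same rank, not necessarily connected. Let $B$ be any negative definite invariant symmetric form on $\mathfrak g$, extended complex bilinearly. Put $\mathfrak m=\mathfrak h^\perp$, and give $M=G/H$ the normal metric $-B|_{\mathfrak m}$.

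Let $F$ be the manifold of orthogonal complex structures on $\mathfrak m$. The twistor space $\mathcal Z=G\times_HF$ of $M$ carries an almost complex structure $J$ defined by the normal connection; we recall it in §3. Fix $j\in F$, with stabilizer $K\subset H$. The *$H$-twistor space* of $j$ is the orbit
$$Z=G\cdot[e,j]\cong G/K .$$

Let $\mathfrak n\subset\mathfrak m^{\mathbb C}$ be the $(-i)$-eigenspace of $j$. It is a maximal isotropic subspace, and every maximal isotropic subspace arises in this way. Put
$$\mathfrak s=\{X\in\mathfrak h^{\mathbb C}:[X,\mathfrak n]\subset\mathfrak n\},\qquad \mathfrak p=\mathfrak s\oplus\mathfrak n .$$
With subscripts denoting projections, consider the torsion and curvature conditions
$$\text{(T)}\quad[\mathfrak n,\mathfrak n]_{\mathfrak m}\subset\mathfrak n,\qquad\qquad\text{(C)}\quad[[\mathfrak n,\mathfrak n]_{\mathfrak h},\mathfrak n]\subset\mathfrak n .$$
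Butruille [3] uses the $(+i)$-eigenspace. The two conventions differ by complex conjugation.

**Theorem A.** *The following are equivalent.*

1. *$Z$ is an almost complex submanifold of $(\mathcal Z,J)$.*
2. *$\mathfrak s$ is a parabolic subalgebra of $\mathfrak h^{\mathbb C}$.*
3. *Condition* (C) *holds.*

*In this case $K\cap H^0$ is the centralizer of a torus in the identity component $H^0$. Thus the components of the fibre $H/K$ are flag manifolds of $H^0$.*

**Theorem B** (Butruille). *The following are equivalent.*

- (a) *$Z$ is an almost complex submanifold on which $J$ is integrable.*
- (b) *Conditions* (T) *and* (C) *hold.*
- (c) *$\mathfrak p$ is a parabolic subalgebra of $\mathfrak g^{\mathbb C}$.*
- (d) *$\mathfrak n+[\mathfrak n,\mathfrak n]$ is the nilradical of a parabolic subalgebra of $\mathfrak g^{\mathbb C}$.*
- (e) *$Z$ is an almost complex submanifold, and $(Z,J)$ is isomorphic to a complex flag manifold $G^{\mathbb C}/P$.*

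*In this case the subalgebra in* (d) *is $\mathfrak p$. For the parabolic subgroup $P$ with Lie algebra $\mathfrak p$, we have $K=G\cap P$, this group is the centralizer of a torus in $G$, and $gK\mapsto gP$ is a biholomorphism.*

### Previous work

For inner symmetric spaces, Theorem B is due to Burstall and Rawnsley [2]. In the generality above it is the main result of Butruille [3, Theorems 1.1(ii) and 5.12]. All references to [3] are to the arXiv version. I know of no later proof devoted to this theorem. The proof in [3] goes through:

- the O'Brian–Rawnsley computation of the Nijenhuis tensor [10] and the Newlander–Nirenberg theorem;
- an analysis of the normalizer of $H$ in $SO(\mathfrak m)$;
- results of Wolf on subgroups of maximal rank;
- Jacobi identity computations showing that $\mathfrak n+[\mathfrak n,\mathfrak n]$ is a subalgebra;
- the theorem that a closed set of roots with no opposite pair lies in a positive system.

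One can instead obtain parabolicity from general theorems. These include Borel's fixed point theorem, Grothendieck's nilpotency criterion (see [4]), and the Wang–Tits theory of compact homogeneous complex manifolds [11, 12], recently reproved by Ni and Wallach [9] (see also [8]). Such a route moves the main step into the quoted theorem.

### What is new

**The proof.** It uses none of the results just listed, and it makes no computation with roots. We write down, by a trace formula, an element $\xi$ such that $\mathfrak p$ is the sum of the nonnegative eigenspaces of $\operatorname{ad}\xi$. The only structure theory required is the two textbook facts recalled in §2.

**The correction.** Theorem 1.1(i) of [3] says that $Z$ is an almost complex submanifold if and only if it is a flag manifold of $G$. This cannot be proved as printed: §5 gives counterexamples to both implications. Theorem A is the corrected statement. It also identifies (C) as exactly the condition for $Z$ to be almost complex. Theorem B needs no correction and is proved with no added hypothesis.

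**Borrowed ideas.** The element $\xi$ is a value of the moment map of a Grassmannian, and in our second application it is Koszul's element [7]. Identity (1) below is an infinitesimal form of the principle that complex orbits are symplectic; compare Kostant and Sternberg [6]. The parabolicity asserted in the Lemma is classical, and is usually derived from Borel's fixed point theorem. A real form of relation (3) appears in [3], which follows [2].

## 2. The lemma

Let $A$ be a compact connected Lie group and $B$ a negative definite invariant symmetric form on $\mathfrak a$. For $X\in\mathfrak a^{\mathbb C}$ put $X^*=-\overline X$. Then $\langle X,Y\rangle=B(X,Y^*)$ is an invariant Hermitian inner product. In any unitary representation, $X^*$ acts as the adjoint of $X$. The symbol $\perp$ always refers to $B$.

For $\xi\in i\mathfrak a$, the operator $\operatorname{ad}\xi$ is Hermitian. Its eigenspaces $\mathfrak a_\lambda\subset\mathfrak a^{\mathbb C}$ satisfy $\mathfrak a_\lambda^*=\mathfrak a_{-\lambda}$. Write $\mathfrak a_{\ge0}(\xi)$ and $\mathfrak a_{>0}(\xi)$ for the sums of the eigenspaces with $\lambda\geq0$ and $\lambda>0$. Then $\mathfrak a_{\ge0}(\xi)^\perp=\mathfrak a_{>0}(\xi)$.

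We use two textbook facts (see [5]).

- The parabolic subalgebras of $\mathfrak a^{\mathbb C}$ are the subalgebras $\mathfrak a_{\ge0}(\xi)$ with $\xi\in i\mathfrak a$. For semisimple $\mathfrak a$, the nilradical of $\mathfrak a_{\ge0}(\xi)$ is $\mathfrak a_{>0}(\xi)$. The reader may take these descriptions as definitions.
- The centralizer of a torus in $A$ is connected. This applies to $C_A(\xi)$, which is the centralizer of the closure of $\exp(i\mathbb R\xi)$.

**Lemma.** *Let $\rho$ be a unitary representation of $A$ on a finite-dimensional space $V$. Let $W\subset V$ be a complex subspace, $\pi$ the orthogonal projection onto $W$, and $\mathfrak q$ the stabilizer of $W$ in $\mathfrak a^{\mathbb C}$. Define $\xi$ by*
$$B(\xi,X)=\operatorname{tr}\bigl(\pi\rho(X)\bigr)\qquad(X\in\mathfrak a^{\mathbb C}).$$
*If $\mathfrak q+\mathfrak q^*=\mathfrak a^{\mathbb C}$, then $\mathfrak q=\mathfrak a_{\ge0}(\xi)$, and the stabilizer of $W$ in $A$ is $C_A(\xi)$.*

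*Proof.* The trace is imaginary for $X\in\mathfrak a$, so $\xi\in i\mathfrak a$, that is, $\xi^*=\xi$.

For $X\in\mathfrak q$, write $\rho(X)=\begin{pmatrix}a&b\\0&d\end{pmatrix}$ with respect to $V=W\oplus\ker\pi$. Then
$$\langle[\xi,X],X\rangle=B(\xi,[X,X^*])=\operatorname{tr}(aa^*+bb^*-a^*a)=\operatorname{tr}(bb^*).\tag{1}$$
This number is nonnegative, and it vanishes exactly when $X^*\in\mathfrak q$.

By hypothesis $\xi=X_1+X_2^*$ with $X_1,X_2\in\mathfrak q$. Since $\xi=\xi^*$, we get $\xi=X+X^*$ for $X=\frac12(X_1+X_2)\in\mathfrak q$. Invariance of $B$ gives $B(X+X^*,[X,X^*])=0$. So $X^*\in\mathfrak q$ by (1), and therefore $\xi\in\mathfrak q$.

The subalgebra $\mathfrak q$ is thus the sum of the spaces $\mathfrak q_\lambda=\mathfrak q\cap\mathfrak a_\lambda$. On $\mathfrak q_\lambda$ the left side of (1) equals $\lambda|X|^2$. Hence $\mathfrak q_\lambda=0$ for $\lambda<0$, and $\mathfrak q_0^*=\mathfrak q_0$. For $\lambda\geq0$ the hypothesis now gives
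$$\mathfrak a_\lambda=\mathfrak q_\lambda+(\mathfrak q_{-\lambda})^*=\mathfrak q_\lambda .$$
This proves $\mathfrak q=\mathfrak a_{\ge0}(\xi)$.

Finally, the stabilizer of $W$ in $A$ commutes with $\pi$, so it lies in $C_A(\xi)$. Its Lie algebra $\mathfrak a\cap\mathfrak q=\mathfrak a\cap\mathfrak a_0$ is that of the connected group $C_A(\xi)$. The two groups are therefore equal. ∎

## 3. The almost complex structure

This section only unwinds the definition of $J$. The map $j\mapsto\mathfrak n$ embeds $F$ as a complex submanifold of a Grassmannian of $\mathfrak m^{\mathbb C}$, and this gives $F$ its usual complex structure. At $z=[e,j]$, the normal connection splits
$$T_z\mathcal Z=T_jF\oplus\mathfrak m ,$$
where the horizontal lift of $Y\in\mathfrak m$ is $\frac d{dt}\big|_0\exp(tY)z$. The structure $J$ is $G$-invariant. By definition it is the complex structure of $F$ on the first summand and $j$ on the second.

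As complex vector spaces, $T_jF\subset\operatorname{Hom}(\mathfrak n,\mathfrak m^{\mathbb C}/\mathfrak n)$ and $(\mathfrak m,j)=\mathfrak m^{\mathbb C}/\mathfrak n$. So the differential of $g\mapsto gz$ at $e$ is the restriction to $\mathfrak g$ of the complex linear map
$$\Phi:\mathfrak g^{\mathbb C}\to(T_z\mathcal Z,J),\qquad\Phi(X+Y)=\bigl(\operatorname{ad}X|_{\mathfrak n}\bmod\mathfrak n,\ \ Y\bmod\mathfrak n\bigr),$$
where $X\in\mathfrak h^{\mathbb C}$ and $Y\in\mathfrak m^{\mathbb C}$. The kernel of $\Phi$ is $\mathfrak p$.

The space $T_zZ=\Phi(\mathfrak g)$ is $J$-stable exactly when it equals $\Phi(\mathfrak g^{\mathbb C})$, that is, when $\mathfrak g+\mathfrak p=\mathfrak g^{\mathbb C}$. This is equivalent to $\mathfrak p+\mathfrak p^*=\mathfrak g^{\mathbb C}$, since both conditions say that the imaginary parts of elements of $\mathfrak p$ fill $\mathfrak g$. As $\mathfrak n\oplus\mathfrak n^*=\mathfrak m^{\mathbb C}$, homogeneity gives
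$$Z\text{ is almost complex}\iff\mathfrak p+\mathfrak p^*=\mathfrak g^{\mathbb C}\iff\mathfrak s+\mathfrak s^*=\mathfrak h^{\mathbb C}.\tag{2}$$
When these conditions hold, $\Phi$ identifies $(T_zZ,J)$ with $\mathfrak g^{\mathbb C}/\mathfrak p$. Equivalently, the preimage of $T^{0,1}Z$ under $G\to Z$ is the left-invariant subbundle of $T^{\mathbb C}G$ defined by $\mathfrak p$.

## 4. Proofs of the theorems

Put $\mathfrak v=[\mathfrak n,\mathfrak n]_{\mathfrak h}$. Since $\mathfrak n$ is its own orthogonal in $\mathfrak m^{\mathbb C}$, an element $X\in\mathfrak h^{\mathbb C}$ preserves $\mathfrak n$ exactly when $B([X,\mathfrak n],\mathfrak n)=0$. By invariance this means $B(X,\mathfrak v)=0$. Thus
$$\mathfrak s=\mathfrak v^\perp\cap\mathfrak h^{\mathbb C},\qquad\text{whence}\qquad\mathfrak h^{\mathbb C}=\mathfrak s\oplus\mathfrak v^*\quad\text{and}\quad\mathfrak p^\perp=\mathfrak v\oplus\mathfrak n.\tag{3}$$
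Condition (C) says that $\mathfrak v\subset\mathfrak s$.

### Proof of Theorem A

*1 ⇒ 2.* By (2), the Lemma applies to $A=H^0$ and $W=\mathfrak n\subset\mathfrak m^{\mathbb C}$. It gives $\eta\in i\mathfrak h$ with $\mathfrak s=\mathfrak h_{\ge0}(\eta)$ and $K\cap H^0=C_{H^0}(\eta)$. This also proves the last assertion of the theorem.

*2 ⇒ 3.* A parabolic subalgebra contains its orthogonal. By (3), the orthogonal of $\mathfrak s$ in $\mathfrak h^{\mathbb C}$ is $\mathfrak v$.

*3 ⇒ 1.* If $\mathfrak v\subset\mathfrak s$, then $\mathfrak h^{\mathbb C}=\mathfrak s\oplus\mathfrak v^*\subset\mathfrak s+\mathfrak s^*$. Apply (2). ∎

### Proof of Theorem B

We always have $[\mathfrak s,\mathfrak p]\subset\mathfrak p$. So $\mathfrak p$ is a subalgebra if and only if $[\mathfrak n,\mathfrak n]\subset\mathfrak s\oplus\mathfrak n$, and this is precisely (b). In particular (c) ⇒ (b). The implication (e) ⇒ (a) is trivial.

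*(a) ⇒ (b).* The bundle $T^{0,1}Z$ is involutive, hence so is its preimage in $T^{\mathbb C}G$. By §3, $\mathfrak p$ is a subalgebra.

*(b) ⇒ (c).* By Theorem A, the conditions in (2) hold and $\mathfrak s=\mathfrak h_{\ge0}(\eta)$. Choose a maximal abelian subalgebra $\mathfrak t$ of $\mathfrak h$ containing $i\eta$. Then $\mathfrak t^{\mathbb C}\subset\mathfrak p$. Because the ranks are equal, $\mathfrak t^{\mathbb C}$ is its own centralizer in $\mathfrak g^{\mathbb C}$.

The normalizer $\mathfrak q$ of $\mathfrak p$ in $\mathfrak g^{\mathbb C}$ is a completely reducible $\mathfrak t$-module, so
$$\mathfrak q=\mathfrak t^{\mathbb C}\oplus[\mathfrak t,\mathfrak q]\subset\mathfrak p .$$
Thus $\mathfrak p$ is its own stabilizer in the adjoint representation. By (2), the Lemma applies to $A=G$ and $W=\mathfrak p\subset\mathfrak g^{\mathbb C}$. It gives
$$\mathfrak p=\mathfrak g_{\ge0}(\xi),\qquad G\cap P=C_G(\xi),\tag{4}$$
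where $P$, the normalizer of $\mathfrak p$ in $G^{\mathbb C}$, has Lie algebra $\mathfrak p$.

*(b) ⇒ (d).* By (4) and (3), the nilradical of $\mathfrak p$ is $\mathfrak p^\perp=\mathfrak v\oplus\mathfrak n$. By (T), this equals $\mathfrak n+[\mathfrak n,\mathfrak n]$.

*(d) ⇒ (b).* The nilradical of a parabolic subalgebra is isotropic. So $B([\mathfrak n,\mathfrak n],\mathfrak n)=0$, which is (T). Then $\mathfrak v\subset\mathfrak n+[\mathfrak n,\mathfrak n]$ is isotropic too. By (3), $\mathfrak v\subset\mathfrak s$, which is (C).

*(b) ⇒ (e).* The group $K$ preserves $\mathfrak n$ and $\mathfrak s$, so $K\subset G\cap P$. Both groups have Lie algebra $\mathfrak h\cap\mathfrak s=\mathfrak g\cap\mathfrak p$, and $G\cap P$ is connected by (4). Hence $K=G\cap P=C_G(\xi)$.

The equivariant map $Z\to G^{\mathbb C}/P$, $gz\mapsto gP$, is therefore well defined and injective. By §3, its differential at $z$ is the identity of $\mathfrak g^{\mathbb C}/\mathfrak p$. By equivariance, its differential is a complex linear isomorphism at every point. Its image is open and compact, so it is all of the connected manifold $G^{\mathbb C}/P$. ∎

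## 5. Why the almost complex criterion had to be corrected

**An almost complex $Z$ need not be a flag manifold.** Take $M=G_2/SU(3)=S^6$, and let $j$ be an $SU(3)$-invariant complex structure on $\mathfrak m\cong\mathbb C^3$. Then $\mathfrak s=\mathfrak h^{\mathbb C}$, so $Z\cong S^6$ is an almost complex submanifold. It is not even diffeomorphic to a flag manifold, because flag manifolds are Kähler and $H^2(S^6)=0$.

For an example with nontrivial fibre, take the product with the twistor fibration $\mathbb{CP}^3\to S^4$. Then $Z=S^6\times\mathbb{CP}^3$ is almost complex. It admits no Kähler structure, since every class of degree 2 has vanishing fourth power.

The step that fails in [3] is in Proposition 5.2: the centralizer of a torus in $H$ need not be the centralizer of a torus in $G$.

**A flag manifold $Z$ need not be an almost complex submanifold.** Take $G=SU(4)$ and $H=S(U(2)\times U(1)\times U(1))$, with diagonal torus $T$. In terms of matrix units, let
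$$\mathfrak n=\operatorname{span}(E_{13},E_{32},E_{24},E_{41},E_{34}).$$
This is maximal isotropic in $\mathfrak m^{\mathbb C}$, and $\mathfrak v=\operatorname{span}(E_{12},E_{21})$. By (3), $\mathfrak s=\mathfrak t^{\mathbb C}$. By (2), $Z$ is not an almost complex submanifold.

On the other hand $K^0=T$, so $K\subset N_H(T)$. The nonidentity component of $N_H(T)$ sends $E_{13}$ to multiples of $E_{23}\notin\mathfrak n$. Thus $K=T$, and $Z\cong SU(4)/T$ is a flag manifold. (If "isomorphic" in [3, Theorem 1.1(i)] is read as including compatibility with $J$, this direction becomes a tautology. The first counterexample applies under either reading.)

**Cases where the printed conclusion holds.** An almost complex $Z$ is a flag manifold of $G$ in each of the following cases.

- $J|_Z$ is integrable. This is Theorem B.
- $[\mathfrak m,\mathfrak m]\subset\mathfrak h$. Here (T) is automatic, so Theorems A and B show that $J|_Z$ is integrable.
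- $H$ is the centralizer of a torus $S$ in $G$. Here $K=C_H(\eta)$ is the centralizer in $G$ of the torus generated by $S$ and $\exp(i\mathbb R\eta)$.

## 6. The application to 3-symmetric spaces

For completeness we recover Butruille's fibration of degree 3 and his Theorem 1.2. The construction is his, and nothing above depends on this section.

Let $\mathcal A$ be a nonempty set of simple roots. Grade $\mathfrak g^{\mathbb C}=\bigoplus_k\mathfrak g_k$ by the sum of the coefficients of the roots in $\mathcal A$, and let $P$ be the parabolic subgroup with Lie algebra $\mathfrak g_{\geq0}$. The nilradical $\mathfrak g_{>0}$ is generated by $\mathfrak g_1$. Indeed, the sum of $\mathfrak g_0$ and the subalgebra generated by $\mathfrak g_1$ is a subalgebra containing every simple root vector.

Let $H$ be the identity component of the fixed group of the inner automorphism acting on $\mathfrak g_k$ by $e^{2\pi ik/3}$. Then $G/H$ is 3-symmetric, and
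$$\mathfrak n=\bigoplus_{k>0,\ 3\nmid k}\mathfrak g_k$$
is maximal isotropic in $\mathfrak m^{\mathbb C}$. Since $\mathfrak g_{3k}=[\mathfrak g_1,\mathfrak g_{3k-1}]$ for $k\geq1$, we have $\mathfrak n+[\mathfrak n,\mathfrak n]=\mathfrak g_{>0}$. By Theorem B, $G^{\mathbb C}/P\to G/H$ is a complex $H$-twistor space. This is the fibration of degree 3.

By the classification of Wolf and Gray [13], the six non-symmetric isotropy irreducible compact inner 3-symmetric spaces arise in this way from $\mathcal A=\{\delta\}$, where $\delta$ has coefficient 3 in the highest root $\gamma$. By Borel and de Siebenthal [1], the Dynkin diagram of $\mathfrak h$ is the extended diagram of $\mathfrak g$ with $\delta$ removed. The diagram of $\mathfrak k$ is obtained by removing $-\gamma$ as well.

Each of the five exceptional extended diagrams has a chain with coefficients $1,2,3$ starting at $-\gamma$. Taking its third node for $\delta$ leaves $-\gamma$ in a component of type $A_2$, so the fibre is $SU(3)/U(2)=\mathbb{CP}^2$. This accounts for five of the six spaces. The sixth has type $E_8/A_8$. There $-\gamma$ is an end node of $A_8$, so the fibre is $\mathbb{CP}^8$.
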